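\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{\textbf{GL}}
\newcommand{\GLP}{\textbf{GLP}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\PRA}{\mathsf{PRA}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\IS}[1]{\mathsf{I}\Sigma_{#1}}
\newcommand{\BS}[1]{\mathsf{B}\Sigma_{#1}}
\newcommand{\Bool}{\mathcal{B}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\Con}{\mathsf{Con}}

\begin{document}

\title[Restricted Realizations and Proof-Theoretic Strength]{Polymodal Provability with Restricted Realizations Determines Proof-Theoretic Strength}
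\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fragment of a theory consists of the sentences generated from some arithmetical constants by the connectives and the provability operator. By a theorem of Shavrukov, the logic of such a fragment of one sound theory can be realized in every other sound theory. We show that this breaks down as soon as the second modality of Japaridze's logic \textbf{GLP} is admitted. Every sound extension of $\IS{1}$ has a fragment with two constants that can be realized neither in a substantially weaker nor in a substantially stronger sound theory. In particular, the bimodal provability algebras of $\IS{1},\IS{2},\dots,\PA,\mathsf{Z}_2,\ZF$ are pairwise incomparable under embeddings. The theorem extends to all levels of the arithmetical hierarchy.

We then show that adding a true $\Pi_1$ axiom to a sound extension of $\PA$ does not change the isomorphism type of its algebra, even with all modalities of \textbf{GLP} present. This leads to a classification of the algebras of extensions by iterated reflection principles.
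\end{abstract}

\maketitle

\section{Introduction}

Provability logic cannot tell one sound theory from another. By Solovay's theorem \cite{Sol}, Peano Arithmetic and set theory both have the logic \GL. Japaridze's logic \GLP\ of iterated reflection is insensitive in the same way \cite{Jap,Ign}. This paper asks whether theories become distinguishable when the realizations are restricted to well-chosen sentences. For ordinary provability the answer is known to be negative. With one reflection operator added, it turns out that two sentences suffice.

\subsection{Restricted Realizations}

Icard and Joosten \cite{IJ} study realizations that take their values in a \emph{fragment}, the closure of some arithmetical constants under the connectives and $\Box$. Their method is to determine first which formulas in these constants are provable. They do this for the constant $\IS{1}$ over $\PRA$, and they ask for theories and constants that realize further logics of the same kind.

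If one does not insist that the constants be natural, the choice of the theory plays no role here. Recall that the \emph{provability algebra} of $T$ is its Lindenbaum algebra with the operator $\Box$, and that a Magari algebra is an algebra satisfying the identities of \GL.

\begin{theorem}[Shavrukov \cite{Sha1}, Zambella \cite{Zam}]\label{thm:shav}
Let $T$ be a $\Sigma_1$-sound extension of Elementary Arithmetic $\EA$. A non-trivial r.e.\ Magari algebra embeds in the provability algebra of $T$ if and only if, in it, $\Box a\vee\Box b=\top$ implies $a=\top$ or $b=\top$.
\end{theorem}

The criterion does not mention $T$. Thus each fragment of $\ZF$ with finitely many constants has an exact copy in $\PA$, and conversely. The full algebras of $\PA$ and $\ZF$ are not isomorphic \cite{Sha2}, and Kolmakov \cite{Kol} has extended this to surjective homomorphisms between the algebras of many pairs of theories. But by Theorem \ref{thm:shav} no such result holds for embeddings.

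\subsection{Adding Reflection}

The language of \GLP\ has a modality $[n]$ for each $n$, read as provability from true $\Pi_n$ sentences. Its closed fragment is one of the sets of realizations considered in \cite{IJ}. The Lindenbaum algebra with all these operators is the \emph{graded provability algebra}, which underlies Beklemishev's approach to ordinal analysis \cite{Bek1}. See \cite{BV} for a survey of problems about both kinds of algebra.

\begin{definition}
The \emph{$n$-fragment} of a theory $S$ with constants $\vec s$ is the closure of $\vec s$ under the connectives and $[0]_S,\dots,[n]_S$. It is \emph{realized} in $T$ if there are sentences $\vec t$ such that, for every modal formula $A$ in the modalities $[0],\dots,[n]$,
\[
S\vdash A(\vec s\,)\quad\Longleftrightarrow\quad T\vdash A(\vec t\,).
\]
On each side the modalities refer to the theory on that side.
\end{definition}

So a realization of a fragment is an embedding of a finitely generated subalgebra. One might expect Theorem \ref{thm:shav} to extend to these algebras, or at least expect a strong theory to realize the fragments of a weak one. Our main theorem refutes both expectations. We write $\Bool(\Sigma_{m})$ for the Boolean combinations of $\Sigma_m$ sentences.

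\begin{theorem}\label{thm:main}
Let $n\geq 1$ and let $S$ be a sound extension of $\IS{n}$. There are sentences $q_0,\dots,q_n$ with the following property. If their $n$-fragment is realized in a sound extension $T$ of $\IS{n}$, then for every sufficiently strong true $\Pi_{n+1}$ sentence $\omega$:
\begin{enumerate}
\item[(a)] every $\Bool(\Sigma_{n+1})$ theorem of $S+\omega$ is a theorem of $T+\omega$;
\item[(b)] every $\Bool(\Sigma_{n+1})$ theorem of $T+\omega$ follows in $S+\omega$ from a true $\Pi_n$ sentence.
\end{enumerate}
\end{theorem}

Take $n=1$. True $\Pi_1$ axioms add no provably total computable functions, so $S+\omega$ and $T+\omega$ have the same such functions. In other words, starting from any sufficiently fast-growing function, $S$ and $T$ can iterate it equally far. This is the kind of strength that a proof-theoretic ordinal measures, and here it is fixed by the modal laws satisfied by two sentences.

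\begin{corollary}\label{cor:list}
Let $S$ and $T$ be distinct theories from the list $\IS{1}$, $\IS{2}$, \dots, $\PA$, $\mathsf{Z}_2$, $\ZF$. Then some $1$-fragment of $S$ with two constants is not realized in $T$. In particular, the algebra of $S$ with $[0]$ and $[1]$ does not embed in that of $T$.
\end{corollary}

Here and below we assume that $\ZF$ is arithmetically sound. Our second theorem says that consistency strength, by contrast, is invisible even to the whole graded algebra $\GG_T$. We call $T$ \emph{consistent with reflection} if it is consistent with the scheme $[n]_T\varphi\to\varphi$ for all $n$. Sound theories have this property.

\begin{theorem}\label{thm:iso}
Let $T_0$ and $T_1$ be extensions of $\PA$ that are consistent with reflection. Let $\pi$ be a true $\Pi_1$ sentence, and suppose $\PA$ proves that $T_0+\pi$ and $T_1+\pi$ have the same arithmetical theorems. Then $\GG_{T_0}\cong\GG_{T_1}$.
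\end{theorem}

\subsection{Plan of the paper}

Section \ref{sec:prelim} fixes notation and Section \ref{sec:fragment} defines the constants. In Section \ref{sec:rigid} we prove Theorem \ref{thm:main}. We first show that a realization must preserve truth, and then that it fixes every $\Sigma_{n+1}$ sentence modulo a single true assumption. That gives (a). The key to (b) is Lemma \ref{lem:cofinal}, which shows that this assumption can be pulled back into the fragment.

In Section \ref{sec:iso} we prove Theorem \ref{thm:iso}, using the determinacy of a finite game. Section \ref{sec:worms} applies both theorems to extensions by closed formulas of \GLP. Section \ref{sec:future} states what is left open.

\section{Fragments and Algebras}\label{sec:prelim}

A \emph{theory} is given by an elementary definition of its axioms and provably contains $\EA$. When we say that it extends another theory, we mean that it does so provably. Its language may be richer than that of arithmetic, but ``sentence'' always means arithmetical sentence. A theory is \emph{sound} if the sentences it proves are true.

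A \emph{witness} for $[0]_T\varphi$ is a $T$-proof of $\varphi$. For $m\geq1$, a witness for $[m]_T\varphi$ is a pair of a true $\Pi_m$ sentence $\pi$ and a $T$-proof of $\pi\to\varphi$. Being a witness is a $\Pi_m$ property, and $[m]_T\varphi$ is the $\Sigma_{m+1}$ sentence saying that there is one. We put $\dia{m}:=\neg[m]\neg$. We use the following facts, all provable in $\EA$; see \cite{Bek2}.
\begin{itemize}
\item Each $[m]$ satisfies the derivability conditions and L\"ob's axiom.
\item $[m]\varphi\to[m+1]\varphi$.
\item $\psi\to[m]\psi$ for $\psi\in\Sigma_{m+1}$, also with numerical parameters.
\end{itemize}
For a finite extension, $[m]_{T+\rho}\varphi$ is $[m]_T(\rho\to\varphi)$. The algebra $\GG_T$ consists of the sentences modulo $T$-provable equivalence, with all the operators $[m]_T$.

We enumerate the $\Sigma_{m+1}$ sentences as
\[
\psi^m_e:=\exists x\,W^m(e,x),
\]
where $W^0$ is elementary and, for $m\geq1$, $W^m$ is a universal $\Pi_m$ formula. We call $x$ a witness for $\psi^m_e$ if $W^m(e,x)$ holds. We use the recursion theorem for these enumerations in its provable form.

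For $\Sigma_{m+1}$ sentences $\alpha$ and $\beta$ with specified witnesses, $\alpha\prec\beta$ says that $\alpha$ has a witness $x$ such that no $y\leq x$ is a witness for $\beta$. The sentence $\alpha\preceq\beta$ says the same with $y<x$. In $\IS{m}$, formulas built from $\Pi_m$ formulas by connectives and bounded quantifiers are $\Delta_{m+1}$, and the least number principle holds for them \cite[Ch.~I]{HP}. Hence both comparisons are $\Sigma_{m+1}$, and $\alpha\vee\beta$ implies that exactly one of $\alpha\prec\beta$ and $\beta\preceq\alpha$ holds. For $m=0$ all this is available in $\EA$.

\section{A Fragment that Codes the $\Sigma_{n+1}$ Sentences}\label{sec:fragment}

Fix a sound extension $S$ of $\IS{n}$. In this section the modalities refer to $S$, and $m\leq n$. The closed formulas
\[
H^m_e:=[m]^{e+1}\bot\wedge\neg[m]^{e}\bot\qquad(e=0,1,2,\dots)
\]
are pairwise incompatible. They can be expressed by one arithmetical formula with $e$ as a variable, and their incompatibility is then provable uniformly.

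We store the $e$-th $\Sigma_{m+1}$ sentence in the region $H^m_e$ of a single constant. Sentences of the form $\Box(H^0_e\to q)$ go back to Shavrukov \cite{Sha2}. The witness comparison below is the Friedman--Goldfarb--Harrington argument; see \cite{Vis}, and \cite{Joo} for the higher modalities.

\begin{lemma}\label{lem:code}
There is a sentence $q_m$ such that, for $B^m_e:=[m](H^m_e\to q_m)$ and all numbers $e$ and $x$:
\begin{enumerate}
\item $S\vdash\psi^m_e\to B^m_e$;
\item $S\vdash B^m_e\to\psi^m_e\vee[m]^{e+1}\bot$;
\item if $m\geq1$, then $S\vdash W^m(e,x)\to(H^m_e\to q_m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $m$ from the sentences. By the diagonal lemma choose
\[
q\leftrightarrow\forall e\,(H_e\to R_e),\qquad\text{where }R_e:=\psi_e\prec[m](H_e\to q).
\]
Then $S\vdash H_e\to(q\leftrightarrow R_e)$ for each $e$. Now reason in $S$.

(1) Assume $\psi_e$. If $B_e\preceq\psi_e$, we have $B_e$. Otherwise $R_e$ holds. Then $[m]R_e$ by $\Sigma_{m+1}$-completeness, and $B_e$ follows.

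(2) Assume $B_e\wedge\neg\psi_e$. Then $B_e\preceq\psi_e$, so $[m]\neg R_e$. Together with $B_e$ this gives $[m]\neg H_e$. By L\"ob's axiom we get $[m]^{e+1}\bot$.

(3) Assume $W(e,x)$. If no $y\leq x$ is a witness for $B_e$, then $R_e$ holds and we are done. Otherwise one of the finitely many standard numbers $y\leq x$ is such a witness. It consists of an actual $S$-proof of $\pi\to(H_e\to q)$ and a sentence $\pi$ that holds. Again we obtain $H_e\to q$.
\end{proof}

The sentences $q_0,\dots,q_n$ are the constants of Theorem \ref{thm:main}.

\section{Realizing the Fragment in Another Theory}\label{sec:rigid}

Suppose that $t_0,\dots,t_n$ realize the $n$-fragment of $q_0,\dots,q_n$ in a sound extension $T$ of $\IS{n}$. The counterpart of $B^m_e$ is the $\Sigma_{m+1}$ sentence
\[
C^m_e:=[m]_T(H^m_e\to t_m),
\]
where $H^m_e$ is now formed with the modalities of $T$. Its code is an elementary function of $e$, so we may quantify over $e$. Let $\iota_m$ be the true $\Pi_{m+1}$ sentence $\forall k\,\dia{m}_T^k\top$.

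If $\beta$ is a Boolean combination of sentences $\psi^m_e$, let $\beta^B$ and $\beta^C$ result from replacing each $\psi^m_e$ by $B^m_e$ and by $C^m_e$, respectively. By Lemma \ref{lem:code}, $S\vdash\dia{m}^k_S\top\to(\beta\leftrightarrow\beta^B)$ for large $k$. Since $\dia{m}_S^k\top\to\beta^B$ belongs to the fragment, we obtain
\begin{equation}\label{eq:transfer}
S\vdash\beta\quad\Longrightarrow\quad T+\iota_m\vdash\beta^C.
\end{equation}
In that case $\beta^C$ is also true.

\subsection{Realizations preserve truth}

We prove the following two statements by induction on $m\leq n$.
\begin{itemize}
\item[$(\mathrm{T}_m)$] For every $e$, the sentence $C^m_e$ is true if and only if $\psi^m_e$ is true.
\item[$(\mathrm{R}_m)$] There is a true $\Pi_{m+1}$ sentence $\pi_m$ such that $T+\pi_m\vdash C^m_e\to\psi^m_e$ for every $e$.
\end{itemize}
For $(\mathrm{T}_0)$, note that $T\vdash H^0_e\to t_0$ if and only if $S\vdash H^0_e\to q_0$. By Lemma \ref{lem:code} and the soundness of $S$, the latter holds just when $\psi^0_e$ is true.

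\begin{lemma}\label{lem:race}
$(\mathrm{T}_m)$ implies $(\mathrm{R}_m)$.
\end{lemma}

\begin{proof}
We drop the superscript $m$. The recursion theorem gives an elementary function $d$ such that, provably for each $e$,
\[
\psi_{d(e)}\leftrightarrow(\psi_e\prec C_{d(e)}).
\]
Let $\rho:=\forall e\,\neg(C_{d(e)}\preceq\psi_e)$. If $C_{d(e)}\preceq\psi_e$ were true, then $C_{d(e)}$ would be true and $\psi_{d(e)}$ false, against $(\mathrm{T}_m)$. So $\rho$ is a true $\Pi_{m+1}$ sentence. Write it as $\neg\psi_a$. By $(\mathrm{T}_m)$, the sentence $\neg C_a$ is true as well.

For each $e$ we have $S\vdash\neg\psi_a\wedge\psi_e\to\psi_{d(e)}$. By \eqref{eq:transfer},
\[
T+\iota_m\vdash\neg C_a\wedge C_e\to C_{d(e)}.
\]
Moreover $\rho\wedge C_{d(e)}$ implies $\psi_e$. Thus we can take $\pi_m:=\iota_m\wedge\rho\wedge\neg C_a$.
\end{proof}

Now let $1\leq m\leq n$ and assume $(\mathrm{R}_{m-1})$. Let $L^m(e,x)$ be the $\Sigma_1$ formula expressing
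\[
T+\pi_{m-1}\vdash W^m(e,x)\to(H^m_e\to t_m).
\]

\begin{lemma}\label{lem:laws}
The sentence $\forall e\,\forall x\,L^m(e,x)$ is true, and for each $e$,
\[
T+\pi_{m-1}\vdash\forall x\,\bigl(L^m(e,x)\wedge W^m(e,x)\to C^m_e\bigr).
\]
Consequently, if $\psi^m_e$ is true, then so is $C^m_e$.
\end{lemma}

\begin{proof}
Given $e$ and $x$, write the $\Pi_m$ sentence $W^m(e,x)$ as $\neg\psi^{m-1}_b$. By parts (1) and (3) of Lemma \ref{lem:code},
\[
S\vdash\neg B^{m-1}_b\to(H^m_e\to q_m).
\]
This sentence belongs to the fragment, so $T\vdash\neg C^{m-1}_b\to(H^m_e\to t_m)$. By $(\mathrm{R}_{m-1})$, the theory $T+\pi_{m-1}$ proves $W^m(e,x)\to\neg C^{m-1}_b$. Hence $L^m(e,x)$ is true.

For the second claim, reason in $T+\pi_{m-1}$. If $W^m(e,x)$ holds, then $\pi_{m-1}\wedge W^m(e,x)$ is a true $\Pi_m$ sentence. Together with the proof supplied by $L^m(e,x)$, it yields a witness for $C^m_e$.
\end{proof}

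The converse is a form of the usual argument with effectively inseparable sets.

\begin{lemma}\label{lem:truth}
If $C^m_e$ is true, then so is $\psi^m_e$.
\end{lemma}

\begin{proof}
We drop the superscript $m$ and suppose that $C_e$ is true and $\psi_e$ false. By the double recursion theorem choose $a$ and $b$ as follows. Let $D(c)$ say that some $y<c$ is a witness for $C_b$ while no number $\leq y$ is a witness for $C_a$. The sentence $\psi_a$ says that $\psi_e$ has a least witness $c$ and $D(c)$ holds. The sentence $\psi_b$ says that $\psi_e$ has a least witness $c$ and $D(c)$ fails.

Then $S\vdash\psi_e\to(\psi_a\leftrightarrow\neg\psi_b)$. By \eqref{eq:transfer}, exactly one of $C_a$ and $C_b$ is true.

Suppose that $C_b$ is true, with witness $y$. Let $\psi_z$ say that $y$ is a witness for $C_b$ and that no number $\leq y$ is a witness for $C_a$ or for $\psi_e$. This sentence is true, so $C_z$ is true by Lemma \ref{lem:laws}. But $S\vdash\psi_z\to\neg\psi_b$. Thus $C_b$ is false by \eqref{eq:transfer}, a contradiction.

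Suppose that $C_a$ is true, with witness $y$. Let $\psi_z$ say that $y$ is a witness for $C_a$ and that no number $\leq y$ is a witness for $C_b$. Again $C_z$ is true. Now $S\vdash\psi_z\to\neg\psi_a$, so $C_a$ is false, a contradiction.
\end{proof}

Lemmas \ref{lem:laws} and \ref{lem:truth} give $(\mathrm{T}_m)$, and the induction is complete.

\subsection{Proof of the main theorem}

From now on we work at level $n$ and drop that superscript. Put
\[
\omega_0:=\iota_n\wedge\pi_{n-1}\wedge\pi_n\wedge\forall e\,\forall x\,L(e,x).
\]
This is a true $\Pi_{n+1}$ sentence, because $n\geq1$. By Lemma \ref{lem:laws} and $(\mathrm{R}_n)$, the theory $T+\omega_0$ proves $\psi_e\leftrightarrow C_e$ for every $e$. Thus
\begin{equation}\label{eq:agree}
T+\omega_0\vdash\beta\leftrightarrow\beta^C\qquad\text{for all }\beta\in\Bool(\Sigma_{n+1}).
\end{equation}

To carry theorems of $T$ back to $S$, we need to replace $\omega_0$ by a sentence from the image of the fragment. For this we construct a false $\Sigma_{n+1}$ sentence that gives up a candidate witness only after $T$ has proved that it would honor the next one. This has no analogue at level $0$, where a candidate cannot be kept waiting.

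\begin{lemma}\label{lem:cofinal}
For every true $\Pi_{n+1}$ sentence $\xi$ there is an $e$ such that $\psi_e$ is false and $T+\pi_{n-1}\vdash\neg C_e\to\xi$.
\end{lemma}

\begin{proof}
Write $\xi=\forall x\,\theta(x)$ with $\theta\in\Sigma_n$. By the recursion theorem choose $e$ such that, provably,
\[
W(e,x)\leftrightarrow\neg\bigl(\theta(x)\wedge L(e,x+1)\bigr).
\]
All instances of $\theta$ and of $L$ are true, so $\psi_e$ is false.

Reason in $T+\pi_{n-1}$ and assume $\neg\xi$. Then $\psi_e$ has a witness, and by $\IS{n}$ it has a least one, say $x$. If $x=0$, then $L(e,x)$ holds, since $L(e,0)$ is a true $\Sigma_1$ sentence. If $x>0$, then $L(e,x)$ holds because $x-1$ is not a witness. By Lemma \ref{lem:laws} we conclude $C_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $e$ be given by Lemma \ref{lem:cofinal} for $\xi=\omega_0$. Let $\omega$ be any true $\Pi_{n+1}$ sentence that implies
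\[
\omega_0\wedge\neg\psi_e\wedge\forall k\,\dia{n}^k_S\top.
\]
Since $\omega\to\beta$ is in $\Bool(\Sigma_{n+1})$ whenever $\beta$ is, it suffices to consider theorems of $S$ in (a) and theorems of $T$ in (b).

(a) If $S\vdash\beta$, then $T+\omega_0\vdash\beta$ by \eqref{eq:transfer} and \eqref{eq:agree}.

(b) Suppose $T\vdash\beta$. By \eqref{eq:agree} and the choice of $e$,
\[
T+\pi_{n-1}\vdash C_e\vee\beta^C.
\]
As $\pi_{n-1}$ is a true $\Pi_n$ sentence, $[n]_T(C_e\vee\beta^C)$ is true. Write the $\Sigma_{n+1}$ sentence $[n]_S(B_e\vee\beta^B)$ as $\psi_g$. By Lemma \ref{lem:code},
\[
S\vdash[n]_S(B_e\vee\beta^B)\to B_g.
\]
This sentence belongs to the fragment, so $T\vdash[n]_T(C_e\vee\beta^C)\to C_g$. Hence $C_g$ is true, and by $(\mathrm{T}_n)$ so is $\psi_g$. That is, $B_e\vee\beta^B$ follows in $S$ from a true $\Pi_n$ sentence. Finally, $S+\omega$ proves $\neg B_e$ and $\beta^B\leftrightarrow\beta$.
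\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:reflect}
Let $n\geq1$ and let $U$ and $V$ be sound extensions of $\IS{n}$. Suppose that $\dia{n+1}_V\top$ follows in $U$ from a true $\Pi_{n+1}$ sentence. Then each of $U$ and $V$ has an $n$-fragment with $n+1$ constants that is not realized in the other.
\end{corollary}

\begin{proof}
Suppose that the fragment of Theorem \ref{thm:main} for one of the theories is realized in the other. For sufficiently strong true $\omega\in\Pi_{n+1}$, the theory $U+\omega$ proves $\dia{n+1}_V\top$. Hence it proves the $\Pi_{n+1}$ sentence $\dia{n}_V\omega$. By (a) or by (b), this sentence follows in $V+\omega$ from a true $\Pi_n$ sentence. So $[n]_V(\omega\to\dia{n}_V\omega)$ is true. By L\"ob's axiom $[n]_V\neg\omega$ is true, which contradicts the soundness of $V$.
\end{proof}

Each theory in the list of Corollary \ref{cor:list} proves $\dia{2}_V\top$, that is, uniform $\Sigma_2$ reflection, for every earlier theory $V$. For the fragments of $\PA$ see \cite{HP,Bek2}. So Corollary \ref{cor:list} is the case $n=1$.

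\begin{remark}
One direction also covers the pair studied in \cite{IJ}: the $1$-fragment of $\IS{1}$ is not realized in $\PRA$. In the proof of (a) for $n=1$, the only principle beyond $\EA$ needed on the side of $T$ is the collection scheme $\BS{1}$, which brings $\rho$ into $\Pi_2$ form. Let $\omega$ also assert that the Ackermann function is total. A realization in $\PRA$ would then make $U:=\EA+\BS{1}+\omega$ prove every $\Bool(\Sigma_2)$ theorem of $\IS{1}+\omega$. But $\IS{1}$ proves uniform $\Sigma_2$ reflection for $\EA$, and it proves that $\BS{1}$ is $\Pi_2$-conservative over $\EA+\omega$ \cite{Bek2}. So $\IS{1}+\omega\vdash\Con(U)$, and $U$ would prove its own consistency.
\end{remark}

For isomorphisms the argument also works at level $0$. The result is a variant of Shavrukov's non-isomorphism theorem \cite{Sha2,Kol}, which we record for use in Section \ref{sec:worms}.

\begin{proposition}\label{prop:zero}
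Let $S$ and $T$ be sound, and let $F$ be an isomorphism between their algebras with $[0]$. Then there is a true $\Pi_1$ sentence $\pi$ such that $T+\pi$ proves every $\Bool(\Sigma_1)$ theorem of $S$.
\end{proposition}

\begin{proof}
Take $t_0=F(q_0)$. By Lemma \ref{lem:code}(1), $T\vdash F(\psi^0_e)\to C^0_e$. So $(\mathrm{R}_0)$ gives $T+\pi_0\vdash F(\psi)\to\psi$ for all $\psi\in\Sigma_1$. The same argument for $F^{-1}$ gives a true sentence $\neg\psi^0_a$ from which $S$ proves all the implications $F^{-1}(\psi)\to\psi$. Applying $F$, we see that $T+\neg C^0_a\vdash\psi\to F(\psi)$. Thus, over $\pi:=\pi_0\wedge\neg C^0_a$, the map $F$ fixes all $\Bool(\Sigma_1)$ sentences. This $\pi$ is true by $(\mathrm{T}_0)$.
\end{proof}

\section{Isomorphic Algebras}\label{sec:iso}

We now prove Theorem \ref{thm:iso}. We construct two realizations of the language of \GLP, one in each theory, that are onto and validate the same formulas.

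The two theories supply the values of the variables alternately, as in the back-and-forth constructions of Pour-El and Kripke \cite{PK} and of Shavrukov \cite{Sha3}. As in the proof of Theorem \ref{thm:shav}, the construction waits for a stage that never occurs in the standard model, and from then on it works with a fixed finite set of formulas. What it does after that stage is determined by a game. Throughout, $\{i,j\}=\{0,1\}$, and $[n]_i$ refers to $T_i$.

\subsection{The game}

Consider modal formulas in the variables $v_0,v_1,\dots$ and all modalities $[n]$. Fix an elementary chain of finite sets $\emptyset=\Phi_0\subseteq\Phi_1\subseteq\cdots$ that exhausts these formulas. We require that the variables and modalities occurring in $\Phi_N$ have indices below $N$.

The \emph{game of size $N$} is played by players $0$ and $1$ in rounds $0,\dots,N-1$. During a round both players may append \emph{claims} to a common list. A claim is a formula of $\Phi_N$ that has not been claimed before, labelled with its owner and its round. Round $n$ closes with a truth value for $v_n$, chosen by player $n\bmod 2$.

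When all rounds are over, $[n]\theta$ counts as true if and only if $\theta$ was claimed in a round $\leq n$. This evaluates every formula of $\Phi_N$. The owner of the first false claim \emph{loses} and the other player \emph{wins}. If all claims are true, nobody wins.

A \emph{state} of round $n$ consists of the list so far and the values of $v_0,\dots,v_{n-1}$. The players do not make claims in turn, so we say directly what it means to have a strategy.

\begin{definition}\label{def:force}
Let $O$ be a set of complete plays. From a complete play, a player \emph{can force} $O$ if that play is in $O$. From a state $s$ of round $n$, player $j$ can force $O$ if, by appending zero or more claims, $j$ can reach a state $s'$ such that:
\begin{enumerate}
\item $j$ can force $O$ from every state obtained from $s'$ by appending one or more claims of $i$;
\item $j$ can force $O$ after round $n$ closes at $s'$, for some value of $v_n$ if $j$ chooses it, and for both values if $i$ does.
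\end{enumerate}
\end{definition}

The game is finite, so this is a definition by backward induction. It can be formalized in $\PA$, and so can the next lemma.

\begin{lemma}\label{lem:det}
If $i$ cannot force $O$ from $s$, then $j$ can force the complement of $O$ from $s$.
\end{lemma}

\begin{proof}
We use backward induction. Let $s'$ be a longest extension of $s$ by claims of $j$, possibly $s$ itself, from which $i$ cannot force $O$. By maximality, $s'$ satisfies condition (1) for $i$ and $O$. So it violates condition (2) for $i$ and $O$. By the induction hypothesis it satisfies (2) for $j$ and the complement.

If $s''$ extends $s'$ by one or more claims of $i$, then $i$ cannot force $O$ from $s''$, since otherwise $i$ could do so from $s'$. By the induction hypothesis, $j$ can force the complement from $s''$. So $s'$ also satisfies (1) for $j$ and the complement.
\end{proof}

\subsection{Two realizations}

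Let $\chi_0,\chi_1,\dots$ be an elementary list of sentences such that $\chi_k\in\Sigma_k$ and every sentence is equivalent to some $\chi_k$. We define translations $\theta\mapsto\theta^0$ and $\theta\mapsto\theta^1$. The definition refers to proofs of translated formulas. This is legitimate by the diagonal lemma, because the code of $\theta^i$ is an elementary function of $\theta$ and of the code of the definition.

\emph{The waiting phase.} Let $p_0$ be the empty list. We obtain $p_{t+1}$ from $p_t$ by appending, in a fixed order, every unclaimed $\theta\in\Phi_{t+1}$ such that $\theta^i$ has a $T_i$-proof $\leq t$ for some $i$. The least such $i$ is the owner of the claim, and its round is $0$.

Let $t^*$ be the least $t>0$ such that $\pi$ has a counterexample below $t$, or some player can force a win from $p_t$ in the game of size $t$. Let $\pi^*$ be the $\Pi_1$ sentence saying that $t^*$ does not exist. It implies $\pi$.

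\emph{The play on side $i$.} Suppose that $t^*$ exists. If $j$ can force a win from $p_{t^*}$ in the game of size $t^*$, we start there, and the \emph{goal} of $j$ is to win. Otherwise we start from $p_{t^*-1}$ in the game of size $t^*-1$, and the goal of $j$ is not to lose. In the second case $j$ can force the goal by Lemma \ref{lem:det} and the minimality of $t^*$.

Player $j$ opens each round, and answers each move of $i$, by passing to the least state $s'$ given by Definition \ref{def:force}. Player $i$ reports what happens in $T_i$: at time $t$ of round $n$, this player claims all unclaimed formulas $\theta$ of the game such that $[n]_i\theta^i$ has a witness $\leq t$. The round closes at the last state reached. If $v_n$ belongs to $i$, it receives the truth value of $\chi_{\lfloor n/2\rfloor}$. Otherwise $j$ chooses the least value given by Definition \ref{def:force}(2).

For each $n$, the statement ``$s$ occurs in round $n$'' is expressed by a $\Sigma_{n+1}$ formula. This follows by induction on $n$. Indeed, the last state of round $n-1$ and the value of $v_{n-1}$ are given by Boolean combinations of $\Sigma_n$ formulas, and being a witness for $[n]_i$ is $\Pi_n$. The list has bounded length, so $\PA$ proves that round $n$ has a last state.

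\emph{The translations.} They commute with the connectives, and
\begin{align*}
v_n^i&:=(\pi^*\wedge\chi_{\lfloor n/2\rfloor})\vee(\neg\pi^*\wedge\text{$v_n$ receives the value true on side $i$}),\\
([n]\theta)^i&:=(\pi^*\wedge[n]_i\theta^i)\vee(\neg\pi^*\wedge\text{$\theta$ is claimed in a round $\leq n$ on side $i$}).
\end{align*}

\begin{lemma}\label{lem:first}
$\PA$ proves that, for every list $u$ of claims, $T_i$ proves the following. If $\neg\pi^*$ holds, $u$ is an initial segment of the list at some state on side $i$, and $\theta^i$ holds for each claim $\theta$ of $i$ in $u$, then $\theta^i$ holds for every claim $\theta$ in $u$.
\end{lemma}

\begin{proof}
Let $m$ bound the indices of the variables, modalities and rounds occurring in $u$. Reason in $T_i$. Follow the play on side $i$ through round $m$, or to its end if that comes earlier. At that point $j$ can still force the goal. So the play so far extends to a complete play that $j$ does not lose.

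In this complete play, each claim $\theta$ in $u$ has the truth value of $\theta^i$. If some claim in $u$ were false, the first false claim of the whole list would lie in $u$. By assumption it would belong to $j$, who would lose.

The $T_i$-proof just described is a primitive recursive function of $u$, and $\PA$ verifies it.
\end{proof}

\begin{lemma}\label{lem:true}
The sentence $\pi^*$ is true.
\end{lemma}

\begin{proof}
Suppose that $t^*$ exists. Since $\pi$ is true, some player $j$ can force a win from $p_{t^*}$. The game now has standard size, so $T_i$ proves that the play on side $i$ is completed and won by $j$. Hence $T_i$ proves that some claim of $i$ is false. Every claim $\theta$ of $i$ in round $n$ comes with a witness for $[n]_i\theta^i$. Therefore
\[
T_i\vdash\bigvee_{n<t^*}\ \bigvee_{\theta\in\Phi_{t^*}}\bigl([n]_i\theta^i\wedge\neg\theta^i\bigr).
\]
This is impossible, because $T_i$ is consistent with reflection.
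\end{proof}

It follows that, for every standard $k$, $\PA$ proves that $t^*>k$ if $t^*$ exists. So each standard formula provably takes part in the game whenever there is one. In particular $T_i\vdash v^i_{2k+i}\leftrightarrow\chi_k$, and each translation is onto up to provable equivalence.

\begin{lemma}\label{lem:box}
For all $n$ and $\theta$, $T_i\vdash([n]\theta)^i\leftrightarrow[n]_i\theta^i$.
\end{lemma}

\begin{proof}
Reason in $T_i$. Under $\pi^*$ this holds by definition, so assume $\neg\pi^*$. If $[n]_i\theta^i$, then $\theta$ is claimed by the end of round $n$, by the way player $i$ moves.

Conversely, suppose that $\theta$ is claimed in a round $m\leq n$. Let $u$ be the list up to and including this claim. The statement that $\neg\pi^*$ holds and $u$ is an initial segment of a list occurring in round $m$ is $\Sigma_{m+1}$, so it is $[m]_i$-provable. The translation of each claim of $i$ in $u$ is $[m]_i$-provable, and by induction so is their conjunction. Lemma \ref{lem:first} now gives $[m]_i\theta^i$, and hence $[n]_i\theta^i$.
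\end{proof}

\begin{lemma}\label{lem:same}
For every $\theta$, $\PA\vdash\pi^*\to(\theta^0\leftrightarrow\theta^1)$.
\end{lemma}

\begin{proof}
We use induction on $\theta$. Variables and connectives are immediate. Suppose that the lemma holds for $\theta$. Since $\pi^*$ implies $\pi$, the hypothesis of Theorem \ref{thm:iso} gives
\begin{equation}\label{eq:pistar}
\PA\vdash[n]_0(\pi^*\to\theta^0)\leftrightarrow[n]_1(\pi^*\to\theta^1).
\end{equation}
For $n\geq1$ we have $\pi^*\to[n]_i\pi^*$, and the lemma for $[n]\theta$ follows.

For $n=0$, reason in $\PA+\pi^*$ and assume that $T_j\vdash\theta^j$. Then $\theta$ is claimed in some $p_t$. As $t^*$ does not exist, $T_i$ proves that $t^*>t$ if it exists. So $T_i$ proves that, under $\neg\pi^*$, the list $p_t$ is an initial segment of the starting list on side $i$. The claims of $i$ in $p_t$ translate to theorems of $T_i$. By Lemma \ref{lem:first}, $T_i\vdash\neg\pi^*\to\theta^i$. By \eqref{eq:pistar}, also $T_i\vdash\pi^*\to\theta^i$. Hence $T_i\vdash\theta^i$.
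\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Apply Lemma \ref{lem:same} to $[0]\theta$ in the standard model, where $\pi^*$ holds. We obtain that $T_0\vdash\theta^0$ if and only if $T_1\vdash\theta^1$. Both translations are onto, so $\theta^0\mapsto\theta^1$ defines an isomorphism of the Lindenbaum algebras. By Lemma \ref{lem:box} it commutes with every $[n]$.
\end{proof}

The theorem also shows that soundness cannot be dropped from Corollary \ref{cor:reflect}.

\begin{corollary}
All $\Sigma_1$-unsound extensions of $\PA$ that are consistent with reflection have isomorphic graded provability algebras.
\end{corollary}

\begin{proof}
Given two such theories, let $\pi$ be a true $\Pi_1$ sentence that both refute.
\end{proof}

\section{Extensions by Closed Formulas of \textbf{GLP}}\label{sec:worms}

A \emph{worm} is a closed formula $\dia{n_1}\cdots\dia{n_k}\top$. Its \emph{$m$-head} $h_m(A)$ is the worm given by the longest initial block of modalities that are all $\geq m$. We use two standard facts \cite{Ign,Bek1}.
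\begin{itemize}
\item A worm $A$ is \GLP-equivalent to $h_m(A)$ or to a conjunction $h_m(A)\wedge\dia{l}A'$ with $l<m$.
\item If all modalities in the worms $A$ and $B$ are $\geq m$, then \GLP\ proves exactly one of $A\leftrightarrow B$, $A\to\dia{m}B$ and $B\to\dia{m}A$. This well-orders such worms up to equivalence.
\end{itemize}
Let $\alpha_m(A)$ be the position of $h_m(A)$ in this ordering. The sequence $(\alpha_0(A),\alpha_1(A),\dots)$ is the point corresponding to $A$ in Ignatiev's frame, the frame used in \cite{IJ} to analyze the closed fragment of \GLP.

\begin{theorem}\label{thm:worms}
Let $T$ be a sound extension of $\PA$, and let $A$ and $B$ be worms, interpreted by the modalities of $T$.
\begin{enumerate}
\item $\GG_{T+A}\cong\GG_{T+B}$ if and only if $\alpha_1(A)=\alpha_1(B)$.
\item If $\alpha_2(A)\neq\alpha_2(B)$, then each of $T+A$ and $T+B$ has a $1$-fragment with two constants that is not realized in the other.
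\end{enumerate}
\end{theorem}

\begin{proof}
All worms are true, so the two theories are sound. By the first fact, for $m\geq1$ each worm is equivalent to its $m$-head together with a true $\Pi_m$ sentence.

(1) If $\alpha_1(A)=\alpha_1(B)$, the two theories provably coincide over a true $\Pi_1$ sentence, and Theorem \ref{thm:iso} applies. Otherwise we may assume that \GLP\ proves $h_1(A)\to\dia{1}h_1(B)$.Suppose that the algebras are isomorphic. By Proposition \ref{prop:zero} there is a true $\Pi_1$ sentence $\pi$ such that $T+B+\pi$ proves all $\Bool(\Sigma_1)$ theorems of $T+A$. We may assume that $\pi\wedge h_1(B)$ implies $B$ and that $B$ implies $h_1(B)$. Then $T+A$ proves $\pi\to\Con(T+B+\pi)$. So $T+B+\pi$ proves its own consistency, a contradiction.

(2) We may assume that \GLP\ proves $h_2(A)\to\dia{2}h_2(B)$. Then $\dia{2}_{T+B}\top$ follows in $T+A$ from a true $\Pi_2$ sentence. Now apply Corollary \ref{cor:reflect} with $n=1$.
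\end{proof}

The first three coordinates of Ignatiev's frame thus behave differently. The coordinate $\alpha_0$, which measures consistency strength, is invisible to the graded algebra. The coordinate $\alpha_1$ is a complete invariant of its isomorphism type. The coordinate $\alpha_2$ can be read off from the logic of two constants.

\section{Future research}\label{sec:future}

Theorem \ref{thm:main} gives a necessary condition for realizing a fragment, and we have not shown that it is sufficient. The first undecided case is that of $\PA$ and $\PA+\dia{1}\top$. Their algebras are not isomorphic, but the theories differ only by a true $\Pi_2$ sentence. We do not know whether either bimodal algebra embeds in the other. More generally, one would like a full description of the r.e.\ subalgebras of $\GG_T$. By Corollary \ref{cor:list}, any such description has to involve the strength of $T$.

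Our results concern logics with constants. We do not know whether the substitution-closed logics $\textbf{PL}_\Gamma(T)$ of \cite{IJ}, taken in the language of \GLP, can also separate sound theories. Nor do we know whether Theorem \ref{thm:main} has an analogue for interpretability, whose formalization over $\PA$ likewise lies at the second level of the arithmetical hierarchy.

\begin{thebibliography}{99}

\bibitem{Bek1} L.~D. Beklemishev, \emph{Provability algebras and proof-theoretic ordinals, I}, Annals of Pure and Applied Logic 128 (2004), 103--123.

\bibitem{Bek2} L.~D. Beklemishev, \emph{Reflection principles and provability algebras in formal arithmetic}, Russian Mathematical Surveys 60 (2005), 197--268.

\bibitem{BV} L.~D. Beklemishev and A.~Visser, \emph{Problems in the logic of provability}, in: Mathematical Problems from Applied Logic I, Springer, 2006, 77--136.

\bibitem{HP} P.~H\'ajek and P.~Pudl\'ak, \emph{Metamathematics of First-Order Arithmetic}, Springer, 1993.

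\bibitem{IJ} T.~F. Icard and J.~J. Joosten, \emph{Provability and interpretability logics with restricted realizations}, Notre Dame Journal of Formal Logic 53 (2012), 133--154; arXiv:2006.10539.

\bibitem{Ign} K.~N. Ignatiev, \emph{On strong provability predicates and the associated modal logics}, Journal of Symbolic Logic 58 (1993), 249--290.

\bibitem{Jap} G.~K. Japaridze, \emph{The modal logical means of investigation of provability} (in Russian), thesis, Moscow State University, 1986.

\bibitem{Joo} J.~J. Joosten, \emph{Turing jumps through provability}, in: Evolving Computability, Lecture Notes in Computer Science 9136, Springer, 2015, 216--225.

\bibitem{Kol} E.~A. Kolmakov, \emph{On Shavrukov's non-isomorphism theorem for diagonalizable algebras}, Review of Symbolic Logic 17 (2024), 206--243.

\bibitem{PK} M.~B. Pour-El and S.~Kripke, \emph{Deduction-preserving ``recursive isomorphisms'' between theories}, Fundamenta Mathematicae 61 (1967), 141--163.

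\bibitem{Sha1} V.~Yu. Shavrukov, \emph{Subalgebras of diagonalizable algebras of theories containing arithmetic}, Dissertationes Mathematicae 323 (1993).

\bibitem{Sha2} V.~Yu. Shavrukov, \emph{A note on the diagonalizable algebras of PA and ZF}, Annals of Pure and Applied Logic 61 (1993), 161--173.

\bibitem{Sha3} V.~Yu. Shavrukov, \emph{Isomorphisms of diagonalizable algebras}, Theoria 63 (1997), 210--221.

\bibitem{Sol} R.~M. Solovay, \emph{Provability interpretations of modal logic}, Israel Journal of Mathematics 25 (1976), 287--304.

\bibitem{Vis} A.~Visser, \emph{Faith \& falsity}, Annals of Pure and Applied Logic 131 (2005), 103--131.

\bibitem{Zam} D.~Zambella, \emph{Shavrukov's theorem on the subalgebras of diagonalizable algebras for theories containing $I\Delta_0+\exp$}, Notre Dame Journal of Formal Logic 35 (1994), 147--157.

\end{thebibliography}

\end{document}
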